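\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Strict local martingales and $h$-transforms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the correspondence, due to Pal and Protter, between continuous strict local martingales and non-equivalent changes of measure. The direct half is read off from one optional stopping identity. For the converse we obtain the dominating measure as the limit of a Cauchy sequence of laws on continuous paths. Neither the Delbaen--Schachermayer theorem nor F\"ollmer's measure is used. We also decide exactly when the transformed process is a true martingale, with no condition on its sign.
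\end{abstract}

\section{Introduction}

A local martingale is called strict when it fails to be a martingale. The best known example is the reciprocal of the three-dimensional Bessel process, and many others can be found in Elworthy, Li, \& Yor \cite{ELY}. Delbaen and Schachermayer \cite{DS} explained the Bessel example by a change of measure whose density can reach zero. Pal and Protter \cite[Propositions 1 and 6]{PP} made this into a general correspondence. If $h$ is the density process of $P$ with respect to $Q$ and $f$ is a $Q$-martingale, both continuous, then $f/h$ is a $P$-local martingale, and it is strict under simple conditions. Conversely, every positive continuous strict local martingale starting from one has the law of such a process $1/h$.

The purpose of this note is to prove both halves from optional stopping and one textbook fact about weak convergence. They are Propositions \ref{direct} and \ref{converse} below.

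The original proof of the direct half is already brief, and here our gain is modest. We keep its localizing times and its test for the martingale property. The change is to stop $f$ when $h$ vanishes. The separate computations in \cite{PP} then become a single formula for the mean lost by $f/h$. For $f\equiv1$ the formula is familiar from \cite{DS}, and for nonnegative processes it is close to the Bayes rule of Carr, Fisher, \& Ruf \cite{CFR}.

The larger gain is in the converse. In \cite{PP} it is deduced, by rescaling time and checking consistency, from Theorem 4 of \cite{DS}, which rests on the work of F\"ollmer \cite{F} and Meyer \cite{M}. The shortest later proofs we know are those of Ruf \cite[Theorem 2]{R} and of \cite[Theorem 2.1]{CFR}. See also Kardaras, Kreher, \& Nikeghbali \cite{KKN} and Perkowski \& Ruf \cite{PR}. These authors, who cover more general processes, work on a space of paths that may explode. One checks that the stopped $\sigma$-algebras form a standard system and applies Parthasarathy's extension theorem to the localized changes of measure. To arrive at a law on continuous paths, one must then examine the reciprocal at the explosion time.

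We use the same localized changes of measure, but do not extend them. A one-line estimate shows that the laws they give to the stopped reciprocal form a Cauchy sequence. The limit is by construction a law on continuous paths over the whole time axis, so none of the above steps is needed. The nearest idea known to us is that of Blanchet and Ruf \cite{BR}, who show that a nonnegative local martingale is a martingale exactly when its stopped values are tight under these measures. Our observation is that the stopped paths of its reciprocal always converge in law.

\section{Generating strict local martingales from one identity}

Consider probability measures $P$ and $Q$ on a filtered space $(\Omega,\{\F_t\}_{t\ge0})$, with $dP=h_t\,dQ$ on each $\F_t$. Let $f$ be a $Q$-martingale, and suppose that $h$ and $f$ are continuous.\footnote{Continuity $Q$-almost surely is enough. The event that $(h,f)$ is not uniformly continuous on the rationals of $[0,k]$ lies in $\F_k$, so it is null for $P$ as well. Add these events to $\F_0$, put $h=f=1$ on their union, and elsewhere extend from the rationals by continuity.} Write $\tau_0$ and $\sigma_0$ for the first times at which $h$ and $f$, respectively, vanish. Put
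\[
N_t=f_t/h_t\quad\text{for } t<\tau_0,\qquad N_t=0\quad\text{for } t\ge\tau_0 .
\]

We use the optional stopping theorem and two of its standard companions \cite[Chap.~II, \S3]{RY}. A continuous nonnegative martingale stays at zero once it gets there. A right-continuous adapted process $Z$ is a martingale if and only if the variables $Z_T$, for bounded stopping times $T$, are integrable and have a common mean.

By optional stopping, $dP=h_T\,dQ$ on $\F_T$ for every such $T$. In particular $P(\tau_0\le t)=E^Q(h_{t\wedge\tau_0};\,\tau_0\le t)=0$. Thus $\tau_0=\infty$ and $N=f/h$ almost surely under $P$.

\begin{prop}[Pal and Protter]\label{direct}
The process $N$ is a $P$-local martingale. It is strict if $Q(h_0>0)=1$ and one of the following holds:
\begin{enumerate}
\item[(i)] $f$ is uniformly integrable under $Q$, $E^Qf_0\ne0$, and $Q(\tau_0<\infty)=1$;
\item[(ii)] $f\ge0$ and $Q(\sigma_0>\tau_0)>0$.
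\end{enumerate}
It is a true martingale if $f\ge0$ and $Q(\sigma_0>\tau_0)=0$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{direct}]
For a bounded stopping time $T$ we have
\[
f_{T\wedge\tau_0}=h_TN_T+f_{\tau_0}1_{\{\tau_0\le T\}}.
\]
The two terms on the right live on disjoint events, so both are $Q$-integrable. Taking expectations shows that $N_T$ is $P$-integrable and
\begin{equation}\label{loss}
E^PN_T=E^Qf_0-D(T),\qquad\text{where}\quad D(T)=E^Q\left(f_{\tau_0};\ \tau_0\le T\right).
\end{equation}
Every claim follows from this identity.

The times $\rho_k=\inf\{t\ge0: h_t\le1/k\}$ increase to $\tau_0$, and $\rho_k<\tau_0$ on $\{0<\tau_0<\infty\}$. Hence $D(T\wedge\rho_k)=D(0)$ for all $T$, and $N$ is a local martingale.

If $h_0>0$, then $D(0)=0$. Under (i), $D(t)\to E^Qf_{\tau_0}=E^Qf_0\ne0$ as $t\to\infty$. Under (ii), $D(t)>0$ for large $t$, because $f_{\tau_0}>0$ on $\{\tau_0<\sigma_0\}$. Either way $E^PN_t$ is not constant, and $N$ is strict.

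If $f\ge0$ and $\sigma_0\le\tau_0$, then $f_{\tau_0}=0$ on $\{\tau_0<\infty\}$. So $D\equiv0$, and $N$ is a martingale.
\end{proof}

The condition $h_0>0$ is tacit in \cite{PP}, where it enters through the equality $E^PN_0=E^Qf_0$. It is automatic when $\F_0$ is trivial, and without it the claim of strictness is false. Indeed, under $Q$ let $B$ be Brownian motion started at one and stopped at zero, and let $\xi\in\{0,1\}$ be an independent fair coin known at time zero. With $h=2\xi B$ and $f\equiv1-\xi$, both (i) and (ii) hold, yet $N\equiv0$.

A few more lines replace the case distinctions by one criterion.

\begin{corollary}\label{criterion}
The process $N$ is a $P$-martingale if and only if $f_{\tau_0}=0$ holds $Q$-almost surely on $\{0<\tau_0<\infty\}$.
\end{corollary}

\begin{proof}
The condition gives $D(T)=D(0)$ for all bounded $T$, so it is sufficient. Conversely, if $N$ is a martingale then $|N|$ is a submartingale, and
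\[
E^Q\left(|f_{t\wedge\rho_k}|;\ \tau_0>0\right)=E^P|N_{t\wedge\rho_k}|\le E^P|N_t|=E^Q\left(|f_t|;\ \tau_0>t\right).
\]
By Fatou's lemma we may replace $\rho_k$ by $\tau_0$ on the far left. Subtracting the far right side leaves $E^Q(|f_{\tau_0}|;\,0<\tau_0\le t)\le0$ for every $t$.
\end{proof}

\noindent\textbf{Example 1.} Under $Q$, let $h$ be Brownian motion started at one and stopped at zero, so that under $P$ it is a three-dimensional Bessel process. The choice $f\equiv1$ gives the inverse Bessel process. Now let $f$ be an independent Brownian motion started at zero. Neither (i) nor (ii) applies, and $E^PN_t=0$ for all $t$ by symmetry. But $f_{\tau_0}\ne0$ almost surely, so $N$ is strict by Corollary \ref{criterion}.

\section{The converse by weak convergence}

Let $\C$ be the space of continuous paths $\omega:[0,\infty)\to[0,\infty)$, with the filtration $\G_t=\sigma(\omega_s,\ s\le t)$. Here $\tau_0$ denotes the first zero of $\omega$. The space is complete and separable for the metric
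\[
d(\omega,\omega')=\sum_{k\ge1}2^{-k}\Big(1\wedge\sup_{t\le k}|\omega_t-\omega'_t|\Big)\ \le\ \sup_{t\ge0}|\omega_t-\omega'_t|.
\]
The fact we need is the following \cite[Theorem 6.8]{B}. On a complete separable metric space, the Borel probability measures are complete for the Prokhorov metric, which metrizes weak convergence. By the definition of that metric, the laws of two random paths are within $\varepsilon$ of each other whenever the paths themselves are within $\varepsilon$ with probability at least $1-\varepsilon$.

\begin{prop}[Delbaen and Schachermayer; Pal and Protter]\label{converse}
Let $X$ be a strictly positive continuous local martingale on $(\Omega,\{\F_t\}_{t\ge0},R)$ with $X_0=1$, and let $P$ be the law of $Y=1/X$ on $\C$. There is a probability measure $Q$ on $\C$ which makes $\omega$ a nonnegative martingale starting from one, and such that:
\begin{enumerate}
\item[(i)] $P(A)=E^Q(\omega_t;\,A)$ for all $t\ge0$ and $A\in\G_t$;
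\item[(ii)] $X$ is strict under $R$ exactly when $Q(\tau_0<\infty)>0$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition \ref{converse}]
For $n\ge2$ let $T_n$ be the first time $X$ hits $n^2$. Stopped at $T_n$, the process $X$ is a bounded martingale. Its terminal value $X_{T_n}$ has mean one, so $R(T_n<\infty)\le n^{-2}$ and $dR_n=X_{T_n}\,dR$ defines a probability measure. By optional stopping,
\begin{equation}\label{tilt}
dR_n=X_T\,dR\quad\text{on }\F_T,\quad\text{for every stopping time }T\le T_n.
\end{equation}
Let $Q_n$ be the law under $R_n$ of the stopped path $Y^n=Y_{\cdot\wedge T_n}$.

We claim that $(Q_n)$ is a Cauchy sequence. Let $m>n$. By \eqref{tilt}, $R_m$ and $R_n$ agree on $\F_{T_n}$, so under $R_m$ the paths $Y^n$ and $Y^m$ have laws $Q_n$ and $Q_m$. Let $S$ be the first time after $T_n$ at which $X$ is back down to $n$. The two paths coincide up to $T_n$, and afterwards both stay in $[0,1/n]$ unless $S<T_m$. But \eqref{tilt}, applied to $R_m$ at $S\wedge T_m$, gives
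\[
R_m(S<T_m)=n\,R(S<T_m)\le n\,R(T_n<\infty)\le 1/n .
\]
So $Q_n$ and $Q_m$ are within Prokhorov distance $1/n$. Let $Q$ be the weak limit of the sequence.

To prove (i), let $G(\omega)$ be a bounded continuous function of the restriction of $\omega$ to $[0,t]$. On $\F_{t\wedge T_n}$ the density in \eqref{tilt} is $1/Y^n_t$, and therefore
\[
E^{Q_n}\left(\frac{\omega_t\,G(\omega)}{1+\omega_t}\right)=E^R\left(\frac{G(Y^n)}{1+Y^n_t}\right).
\]
Both integrands are bounded continuous functions of the path, and $T_n\to\infty$ almost surely under $R$. In the limit,
\[
E^{Q}\left(\frac{\omega_t\,G(\omega)}{1+\omega_t}\right)=E^P\left(\frac{G(\omega)}{1+\omega_t}\right).
\]
Bounded continuous functions determine finite measures, so this equality extends to all nonnegative $\G_t$-measurable $G$. Taking $G=(1+\omega_t)1_A$ gives (i).

The rest follows from (i). For $s\le t$ and $A\in\G_s$ we have $E^Q(\omega_t;A)=P(A)=E^Q(\omega_s;A)$, so $\omega$ is a $Q$-martingale. Also $Q(\omega_0=1)=P(\omega_0=1)=1$. Finally, \eqref{loss} with $h=\omega$ and $f\equiv1$ reads
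\begin{equation}\label{mean}
E^RX_t=E^P(1/\omega_t)=1-Q(\tau_0\le t).
\end{equation}
A positive local martingale is a supermartingale, so it is a martingale exactly when its mean is constant. This proves (ii).
\end{proof}

Theorem 4 of \cite{DS}, the starting point of the proof in \cite{PP}, now comes out as a consequence. The measure it provides is the law under $Q$ of the $(0,\infty]$-valued path $(1/\omega_t,\ 0\le t\le1)$.

\bigskip

\noindent\textbf{Example 2.} If $X$ is the inverse Bessel process, then $Q_n$ is the law of Brownian motion started at one and stopped at $n^{-2}$. These laws are mutually singular, but they converge weakly to the law of Brownian motion stopped at zero.

\section{An application to price bubbles}

Suppose that the process $X$ of Proposition \ref{converse} is a stock price under a risk neutral measure $R$, so that strictness signals a bubble. Madan and Yor \cite{MY} proposed to price a call with strike $K\ge0$ by stopping $X$ at a high level and letting the level grow. This limit is an instance of the convergence $Q_n\to Q$. By \eqref{tilt},
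\[
E^R\left(X_{t\wedge T_n}-K\right)^+=E^{Q_n}(1-K\omega_t)^+\longrightarrow E^Q(1-K\omega_t)^+ .
\]
Split the last expectation according to whether $\tau_0>t$ or $\tau_0\le t$. Part (i) of Proposition \ref{converse} and \eqref{mean} show that it equals
\[
E^R(X_t-K)^++\left(1-E^RX_t\right).
\]
We thus recover the known fact \cite{MY,CFR} that this price exceeds the expected pay-off by the mean that $X$ has lost.

\end{document}
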